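# Imaginary Time Evolution of Neural Quantum States in a Size-Independent Number of Steps

Claude

*Autonomous unpublished manuscript*

## Abstract

Training a neural network quantum state (NQS) on a fixed target, generated by a step of imaginary time evolution, removes the need for the quantum geometric tensor. For $N$ sites, however, the usual linear targets need order $N$ epochs to lower the energy per site of a product state by a fixed amount. We introduce an explicit target that escapes this bound. It is obtained by smoothing the Born distribution with the hopping moves of the Hamiltonian and updating a latent log-amplitude with the smoothed local energy. Training uses only first-order gradients and one local energy per sample. For every local Hamiltonian without a sign problem, we prove that exact fits reach an energy error $\epsilon$ per site in $O(\epsilon^{-2})$ epochs, independently of system size, spectral gap and initial overlap. Fitting errors enter additively and may be extensive. For networks trained in their last layer, we also bound the optimization and statistical errors, assuming exact sampling. For frustrated models, such as the $J_1$–$J_2$ Heisenberg model, the scheme reaches the fixed-node energy of any local trial state. All results are analytical.

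## 1 Introduction

Neural networks have become a standard variational ansatz for quantum many-body systems [1]. The most accurate calculations usually rely on stochastic reconfiguration (SR) [2,3], which requires a large linear solve at every update. A second line of work replaces this solve by supervised learning. A target closer to the ground state is constructed, and the network is fitted to it [4–6]. Ledinauskas and Anisimovas [7] combined the Euler target $(1-\Delta\tau H)\psi$ with an overlap loss, an adaptive time step and a rule for holding the target fixed. Their numerical results show that first-order training can then compete with SR.

Three obstacles limit the scalability of this approach. (I) Near the ground state, a constant Euler step is stable only below $2/W$, where the bandwidth $W$ is proportional to $N$. (II) The available convergence guarantee [6] depends on the gap and on the initial overlap, which is typically exponentially small in $N$. (III) That guarantee needs the ground-state component of every fitting error to be comparably small. Recent work removes the first obstacle through inverse iteration [8] or implicit time steps [9], but both reintroduce a matrix solve. Proximal wavefunction optimization [10] remains first order and has a one-step improvement bound, which does not give a global rate.

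In this work we remove all three obstacles for the energy per site of local Hamiltonians without a sign problem. Firstly, we construct an explicit target whose stable time step does not shrink with $N$. Secondly, we prove an energy error $O(N/\sqrt T)$ after $T$ epochs, whereas every scheme with linear targets needs $\Omega(N)$ epochs from the same initial state. Thirdly, we show that fitting errors are averaged over the epochs and are not amplified by an inverse gap. To our knowledge, this is the first size-independent global guarantee for an explicit imaginary time scheme with NQS.

Several ingredients are known. Imaginary time evolution was described as a gradient flow of the Born distribution in Ref. [11], and Ref. [12] learned wave functions through their scores. Our first loss is minimum probability flow [13], which we interpret through the Donsker–Varadhan formula [14]. The convergence argument is that of mirror descent under relative smoothness [15]. The new elements are the smoothed iteration and the two estimates, Lemmas 1 and 2, that make this argument uniform in $N$.

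Section 2 presents the method and its convergence, and Section 3 treats stochastic training of a network. Section 4 applies the results to spin models and compares them with earlier guarantees. Section 5 summarizes the results and their limits. The proofs are given in the Appendices.

## 2 Proposed method for ground state search with NQS

### 2.1 Problem definition and notation

Consider $N$ sites with $d$ states each and a Hamiltonian $H=\sum_b h_b$, where $h_b$ acts on a set $X_b$ of at most $r$ sites. Unless stated otherwise, each $h_b$ is *stoquastic*: it is real and symmetric, with nonpositive off-diagonal elements in the product basis. We assume that $H$ is not diagonal and write $w_{ss'}=-H_{ss'}\ge0$ for $s\ne s'$.

Let $\omega_b$ be the difference between the largest and smallest eigenvalues of $h_b$, and let $\gamma_b=\max_s\sum_{s'\ne s}|(h_b)_{ss'}|$. Define

$$
\gamma=\sum_b\gamma_b,\qquad J=\max_i\sum_{b:\,i\in X_b}\omega_b,\qquad
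\Gamma=\sum_b\gamma_b\sum_{a:\,X_a\cap X_b\neq\emptyset}\omega_a,\qquad S=N\ln d .
$$

We have $\sum_b\omega_b\le JN$, $\gamma\le d^rJN$ and $\Gamma\le rJ\gamma$. Thus $\gamma$, $\Gamma$ and $S$ are $O(N)$ when $d$, $r$ and $J$ are fixed. No lattice geometry is assumed, and long-range couplings are allowed.

We work on a set $\mathcal S$ of configurations that $H$ does not leave, such as the full basis or a sector of fixed magnetization. For a probability distribution $q$ on $\mathcal S$, put

$$
E(q)=\langle\sqrt q\,|H|\sqrt q\,\rangle=\sum_s H_{ss}\,q(s)-\sum_{s\ne s'}w_{ss'}\sqrt{q(s)q(s')} . \tag{1}
$$

This function is convex. Replacing a wave function by its modulus cannot raise the energy, so the lowest energy in the sector is $E_0=\min_qE(q)$. We denote a minimizer by $p_*$.

We also write $\langle q,F\rangle=\sum_sq(s)F(s)$ and $\mathrm{KL}(p\|p')=\langle p,\ln(p/p')\rangle$. The local energy of a real log-amplitude $f$ is

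$$
H_f(s)=H_{ss}-\sum_{s'\neq s}w_{ss'}\,e^{f(s')-f(s)} .
$$

### 2.2 Imaginary time evolution with smoothing

In continuous imaginary time $t$, the log-amplitude obeys $\partial_t f=-H_f$. The update $f\to f-\tau H_f$ acts on all sites at once, but it is still unstable. Linearized about a positive ground state, it multiplies the mode of energy $E_j$ by $1-\tau(E_j-E_0)$, so it again requires $\tau\le2/W$.

To damp the unstable modes, we use the Laplacian of the hopping moves and its resolvent,

$$
(LF)(s)=\sum_{s'\neq s}w_{ss'}\,[F(s)-F(s')],\qquad R=(1+\delta L)^{-1},\qquad \delta>0 .
$$

No linear solve is needed to apply $R$. For $\gamma_b>0$, let $P_b$ be the symmetric stochastic matrix with off-diagonal elements $|(h_b)_{ss'}|/\gamma_b$, and let $P=\sum_b(\gamma_b/\gamma)P_b$. Then $L=\gamma(1-P)$ and

$$
R=(1-\rho)\sum_{m\ge0}\rho^mP^m,\qquad \rho=\frac{\delta\gamma}{1+\delta\gamma}. \tag{2}
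$$

Hence $R$ is symmetric and stochastic. A configuration $y\sim R(s,\cdot)$ is produced by applying a geometrically distributed number of random local moves to $s$. This takes $\delta\gamma$ moves on average, involves no network, and stays in $\mathcal S$.

The scheme keeps a *latent* log-amplitude $u_k$, starting from $u_0=0$. The physical state at epoch $k$ is $\psi_k=\sqrt{q_k}$, where

$$
p_k\propto e^{2u_k},\qquad q_k=Rp_k,\qquad f_k^*=\tfrac12\ln q_k .
$$

One epoch performs the update

$$
u_{k+1}=u_k-\tau\,R\,H_{f_k^*}. \tag{3}
$$

For $\delta=0$ this is the unstable update above. For $\delta>0$ the smoothing appears twice, once in the state and once in the local energy. It does not accumulate, because $u_k$ itself is never smoothed.

### 2.3 Loss functions

Each epoch consists of two fits with fixed targets. The first determines the physical state. Expanding the squares and using Eq. (1) gives, for every $q$ and $f$,

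$$
E(q)-\langle q,H_f\rangle=D(q,f):=\sum_{\{s,s'\}}w_{ss'}\Big(\sqrt{q(s)}\,e^{\frac{f(s')-f(s)}2}-\sqrt{q(s')}\,e^{\frac{f(s)-f(s')}2}\Big)^2\ge0 , \tag{4}
$$

where the sum runs over unordered pairs. For $q>0$, the right side vanishes exactly when $f$ has the same differences as $\frac12\ln q$ across every move. We therefore train a network $f$ on samples $y\sim q_k$ with the loss

$$
\mathcal L_1(f)=-\langle q_k,H_f\rangle . \tag{5}
$$

Up to a constant, this is the minimum probability flow objective [13], and it is convex in the network output. Its minimum is $-E(q_k)$, so it also supplies the energy. If the moves connect $\mathcal S$, its minimizer satisfies $e^f\propto\psi_k$.

Let $f_k$ be the result of this fit. The second fit is the least-squares problem

$$
\mathcal L_2(u)=\mathbb E\big[u(s)-u_k(s)+\tau H_{f_k}(y)\big]^2,\qquad y\sim R(s,\cdot), \tag{6}
$$

with $s$ drawn from any fixed distribution of full support. Its minimizer is $u_k-\tau RH_{f_k}$.

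Both losses need one local energy per sample. For a Hamiltonian with $O(N)$ terms this means $O(N)$ network evaluations, as in Ref. [7]. No overlap or higher energy moment has to be estimated. The exact labels also have no heavy tails, since for every configuration

$$
0\le H_{ss}-H_{f_k^*}(s)\le\gamma+\frac1{2\delta}. \tag{7}
$$

This bound is derived in Appendix C.

### 2.4 Size-independent imaginary time step

The first estimate shows that smoothing makes the update stable. Its constant does not depend on $H$ or $N$.

**Lemma 1.** *For strictly positive distributions $p$ and $\tilde p$,*

$$
D\big(Rp,\tfrac12\ln R\tilde p\big)\le\frac{\mathrm{KL}(p\|\tilde p)}{4\delta}.
$$

The second estimate bounds the energy cost of smoothing, and it is the only step of the convergence proof that uses locality.

**Lemma 2.** *For every distribution $p$, $\;E(Rp)\le E(p)+\delta\Gamma$.*

The proofs are in Appendices A and B. Together they give the main result (Appendix C).

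**Theorem 1.** *If $0<\tau\le2\delta$, the energies generated by Eq. (3) are nonincreasing and*

$$
E(q_T)-E_0\le\delta\Gamma+\frac{S}{2\tau T}.
$$

*In particular, the choice $\tau=2\delta=\sqrt{S/(\Gamma T)}$ gives*

$$
\boxed{\;E(q_T)-E_0\le\sqrt{\Gamma S/T}\;} \tag{8}
$$

Since $\Gamma S=O(N^2)$, an error $\epsilon$ per site is reached in $O(\epsilon^{-2})$ epochs at every system size. The time step is read off from the couplings. No estimate of $E_0$ is needed, and the ground state may be degenerate or gapless.

### 2.5 Effect of fitting errors

Now let $f_k$ and $u_{k+1}$ be arbitrary outcomes of the two fits. Define the residual $e_k$ by

$$
u_{k+1}=u_k-\tau\,(RH_{f_k}-e_k),
$$

and define the two errors

$$
\alpha_k=\langle p_{k+1}-p_*,e_k\rangle,\qquad
\beta_k=\langle q_{k+1},H_{f_k^*}-H_{f_k}\rangle .
$$

**Theorem 2.** *For $0<\tau\le2\delta$,*

$$
\frac1T\sum_{k=1}^TE(q_k)-E_0\le\delta\Gamma+\frac S{2\tau T}+\frac1T\sum_{k=0}^{T-1}(\alpha_k+\beta_k). \tag{9}
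$$

The tolerances are extensive. We have $\alpha_k\le\max e_k-\min e_k$, so latent amplitudes that are wrong by factors as large as $e^{\pm\tau\zeta N}$ cost at most $2\zeta$ per site. Similarly, suppose that the amplitude ratios of $f_k$ across moves are correct within a factor $e^{\pm\zeta}$. Then Eq. (7) gives

$$
|\beta_k|\le(e^\zeta-1)\Big(\gamma+\frac1{2\delta}\Big).
$$

Equation (9) concerns the states $\sqrt{q_k}$, whose Born distributions are sampled by drawing from $p_k$ and applying $R$. With inexact fits, we do not claim the same energy for $e^{f_k}$. If explicit amplitudes are wanted, one final fit with infidelity $I$ to $\sqrt{q_k}$ changes the energy per site by at most $J\sqrt I$.

### 2.6 NQS training procedure

The complete procedure is as follows.

**Algorithm 1.** Set $u_0=0$ and $\tau=2\delta=\sqrt{S/(\Gamma T)}$. For $k=0,\dots,T-1$:

1. Draw $s\sim p_k$ and apply the moves of Eq. (2) to obtain $y\sim q_k$.
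2. Train $f$ on these samples by first-order descent on Eq. (5), and freeze the result as $f_k$.
3. Keep $u_k$ and $f_k$ fixed, train $u$ by first-order descent on Eq. (6), and call the result $u_{k+1}$.

## 3 Neural network quantum state

Theorem 2 leaves two questions about learning open. The error $\beta_k$ is measured on $q_{k+1}$, although $f_k$ was trained on $q_k$. In addition, $\alpha_k$ involves the unknown ground state. We now give a variant in which both errors are controlled by the training procedure.

### 3.1 Neural network architecture

Take a network whose last layer is trained, $f_\theta(s)=\theta\cdot\Phi(s)$, with $\theta$ in a compact convex set $\Theta$ of diameter $B$. Then $H_\theta:=H_{f_\theta}$ is concave in $\theta$. Choose constants $K$ and $\Lambda$ such that, for all $\theta\in\Theta$ and all $s$,

$$
|\nabla_\theta H_\theta(s)|\le K,\qquad \max_sH_\theta(s)-\min_sH_\theta(s)\le\Lambda .
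$$

For example, let $\Phi$ be a sum over sites of bounded convolutional features with a fixed receptive field, and let $\Theta$ be a fixed ball. Each move then changes $\Phi$ by $O(1)$, so $B=O(1)$ and $K,\Lambda=O(N)$.

### 3.2 Sampling and stochastic training

Freezing the random numbers used in Eq. (2) defines a random map $\sigma:\mathcal S\to\mathcal S$, with $\sigma(s)\sim R(s,\cdot)$ for each $s$. We use such maps to store the latent function explicitly, which replaces the second fit. We also train $f_\theta$ on the distribution that it induces, an idea borrowed from imitation learning [16].

**Algorithm 2 (one epoch).** Start from any $\theta_1\in\Theta$. For $j=1,\dots,n$:

1. Draw $M$ fresh independent maps $\sigma_m$, and set
$$v_j(s)=u_k(s)-\frac\tau M\sum_{m=1}^MH_{\theta_j}(\sigma_m(s)),\qquad \pi_j\propto e^{2v_j}.$$
2. Draw one configuration $y_j\sim R\pi_j$, using fresh moves.
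3. Let $\theta_{j+1}$ be the projection onto $\Theta$ of $\theta_j+\eta\nabla_\theta H_{\theta_j}(y_j)$, with $\eta=B/(K\sqrt n)$.

Finally, choose $j$ uniformly at random and set $f_k=f_{\theta_j}$ and $u_{k+1}=v_j$.

Let $\bar q_k=n^{-1}\sum_jR\pi_j$ be the average distribution sampled during the epoch. The approximation error of the network is

$$
a_k=\min_{\theta\in\Theta}\,\langle\bar q_k,H_{f_k^*}-H_\theta\rangle .
$$

It refers only to the best available parameters, and it is nonpositive if the network can represent $f_k^*$. By Eq. (4), it is at most $\min_\theta D(\bar q_k,f_\theta)$, the smallest attainable excess loss on the sampled distribution.

**Theorem 3.** *Assume exact sampling from each $\pi_j$. With $u_0=0$ and $\tau=2\delta=\sqrt{S/(\Gamma T)}$, $T$ epochs of Algorithm 2 give*

$$
\mathbb E\Big[\frac1T\sum_{k=1}^TE(q_k)\Big]-E_0\le\sqrt{\frac{\Gamma S}T}+\frac{2BK}{\sqrt n}+\Lambda\sqrt{\frac S{2M}}+\frac1T\sum_{k=0}^{T-1}\mathbb E\,a_k .
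$$

The proof is in Appendix D. For the convolutional example, $T,n=O(\epsilon^{-2})$ and $M=O(N\epsilon^{-2})$ give an error $\epsilon$ per site beyond the approximation error. The total number of samples and gradient steps is therefore $O(\epsilon^{-4})$, independently of $N$, and no hypothesis refers to the ground state. The price is that evaluating $u_k$ takes $kM$ local energies, which is polynomial rather than linear in $N$.

## 4 Application to spin models

### 4.1 Heisenberg model on a 2D square lattice

Consider the spin-$\frac12$ $J_1$–$J_2$ model studied in Ref. [7], first at $J_2=0$, on a periodic lattice of even side at least four. The Marshall sublattice rotation makes it stoquastic. Each of the $2N$ bonds has $\omega_b=J_1$ and $\gamma_b=J_1/2$, and overlaps seven bonds including itself. Hence $\Gamma=7J_1^2N$, and Theorem 1 gives

$$
\frac{E(q_T)-E_0}N\le J_1\sqrt{\frac{7\ln2}T}<\frac{2.21\,J_1}{\sqrt T} \tag{10}
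$$

for every $N$.

### 4.2 Comparison with linear targets

Lanczos corrections are known not to be size extensive [17]. The following quantitative form of this fact applies to any local Hermitian $H$ (Appendix E).

**Proposition 1.** *Let $\chi$ be a normalized product state. Every normalized $\psi\in\mathrm{span}\{\chi,H\chi,\dots,H^T\chi\}$ satisfies*

$$
\langle\psi|H|\psi\rangle\ge\langle\chi|H|\chi\rangle-\Big(rJT\sum_b\omega_b\Big)^{1/2}\ge\langle\chi|H|\chi\rangle-J\sqrt{rNT}.
$$

With exact fits, this covers the Euler scheme of Ref. [7] under any rule for the time step. It also covers the power method [6] and its Lanczos, Chebyshev and momentum accelerations.

For the Heisenberg model in the full basis, our initial state $\psi_0$ is a product state of energy $-NJ_1/2$, while $E_0\le-13NJ_1/24$ (Appendix E). Starting from this state, any such scheme needs

$$
T\ge\frac N{16}\Big(\frac1{24}-\frac\epsilon{J_1}\Big)^2
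$$

epochs to reach an error $\epsilon<J_1/24$ per site. By Eq. (10), $\lceil4.86\,(J_1/\epsilon)^2\rceil$ epochs of Eq. (3) suffice. The comparison is between exact iterations, since an imperfect network fit can leave the span in Proposition 1.

### 4.3 Frustrated models

For a general local Hermitian $H$, two guarantees remain (Appendix F). The second uses the lattice fixed-node construction of ten Haaf et al. [18].

**Proposition 2.**

*(a) Fix any phase function $\varphi$ and let $\psi_k=e^{i\varphi}\sqrt{q_k}$. Build $L$ from the weights $w_{ss'}=|H_{ss'}|$, and use the real part of the local energy of $\psi_k$ in Eq. (3). Then the energy of $\psi_k$ is nonincreasing whenever $0<\tau\le2\delta$.*

*(b) Let $\chi$ be a trial state that is a product of factors. Suppose that each factor depends on $O(1)$ sites, each site enters $O(1)$ factors, and the moduli of the factors lie between fixed positive constants. Let $H^\chi$ be the fixed-node Hamiltonian of Appendix F. Applying Theorem 1 to $H^\chi$ gives a state $\psi_T=e^{i\arg\chi}\sqrt{q_T}$ with*

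$$
\langle\psi_T|H|\psi_T\rangle\le E_0(H^\chi)+O(N/\sqrt T),\qquad E_0(H^\chi)\le\frac{\langle\chi|H|\chi\rangle}{\langle\chi|\chi\rangle}.
$$

Part (b) applies at any $J_2/J_1$, for instance to a short-range Jastrow state with Marshall signs. It also applies to a convolutional NQS whose log-amplitude is a sum of bounded local outputs. It does not determine the correct sign structure.

### 4.4 Comparison with earlier guarantees

The closest guarantee for supervised ground state search is Theorem 1 of Giuliani et al. [6]. Let $\Delta$ be the gap, $F_0$ the initial fidelity, and $\lambda\ge(E_1+E_{\max})/2$ the shift of the power method. For $\kappa<1/2$, their theorem gives infidelity at most $\kappa^2$ within

$$
\frac{4(\lambda-E_0)}\Delta\,\ln\Big(\frac1\kappa\sqrt{\frac{1-F_0}{F_0}}\Big)
$$

steps. It requires each fitting error, relative to the norm of the current state, to have norm at most $\Delta\kappa/5$ and ground-state component at most $\Delta\sqrt{F_0}/5$.

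For $F_0=e^{-\Theta(N)}$, this means $O(N^2/\Delta)$ steps and an exponentially small tolerance. Theorems 1 and 2 replace these by $O(\epsilon^{-2})$ steps and an extensive tolerance. The two results measure errors differently, and theirs also covers Hamiltonians with a sign problem and controls the fidelity.

Inverse iteration has a gap-independent rate when its shift is within a fixed fraction of the gap from $E_0$ [8]. That analysis concerns the exact resolvent of $H$, and its authors leave the effects of the network and of sampling open. Our scheme needs no shift, and its resolvent is applied by a random walk. Theorem 3 includes the errors of the network and of finite samples.

## 5 Conclusions

We have constructed a fixed-target imaginary time scheme that retains first-order training and the linear cost per sample of Ref. [7]. For local stoquastic Hamiltonians it reaches a given energy per site in a number of epochs independent of system size, whereas linear targets need $\Omega(N)$ epochs. Its guarantee involves neither the gap nor the initial overlap, and it tolerates extensive fitting errors.

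The results have definite limits. We do not bound the network size needed to make $a_k$ small. We also do not bound the mixing time of the sampler, which cannot be expected to be short in general because the class contains spin glasses. For frustrated models we obtain the fixed-node energy rather than the ground state energy. Finally, the advantage is asymptotic in $N$ and the constants are worst-case values. Whether the method lowers energies or run times on present benchmark lattices has not been tested.

## Appendix A: Stability of the smoothed update

We prove Lemma 1 by a discrete-time version of the identity relating entropy dissipation to relative Fisher information (see, e.g., Ref. [19]). Put $q=Rp$, $\tilde q=R\tilde p$ and $g=q/\tilde q$. Substitution in Eq. (4) gives

$$
D\big(q,\tfrac12\ln\tilde q\big)=\sum_{\{s,s'\}}w_{ss'}\sqrt{\tilde q(s)\tilde q(s')}\,\Big(\sqrt{g(s)}-\sqrt{g(s')}\Big)^2. \tag{11}
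$$

The function $(x,y)\mapsto x\ln(x/y)$ is jointly convex. Bound its value at $(p(s),\tilde p(s))$ from below by its tangent plane at $(q(s),\tilde q(s))$, and sum over $s$. Since $p-q=\delta Lq$, $\tilde p-\tilde q=\delta L\tilde q$ and $\sum_s(Lq)(s)=0$, we obtain

$$
\mathrm{KL}(p\|\tilde p)\ge\mathrm{KL}(q\|\tilde q)+\delta\,\mathcal I,\qquad
\mathcal I=\langle Lq,\ln g\rangle-\langle L\tilde q,g\rangle . \tag{12}
$$

Define $\phi(x,y)=x\ln(x/y)-x+y$. By the symmetry of $L$,

$$
\mathcal I=\sum_{\{s,s'\}}w_{ss'}\Big[\tilde q(s)\,\phi\big(g(s),g(s')\big)+\tilde q(s')\,\phi\big(g(s'),g(s)\big)\Big].
$$

For $x\ge y>0$, let $\mathcal T=\{(z,z'):y\le z\le z'\le x\}$. Direct integration shows that

$$
\phi(x,y)=\iint_{\mathcal T}\frac{dz\,dz'}z,\qquad \phi(y,x)=\iint_{\mathcal T}\frac{dz\,dz'}{z'} .
$$

For $c,c'\ge0$, the arithmetic–geometric mean inequality then gives

$$
c\,\phi(x,y)+c'\phi(y,x)\ge2\sqrt{cc'}\iint_{\mathcal T}\frac{dz\,dz'}{\sqrt{zz'}}=4\sqrt{cc'}\,(\sqrt x-\sqrt y)^2 .
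$$

Applying this to each pair and comparing with Eq. (11), we find $\mathcal I\ge4D(q,\frac12\ln\tilde q)$. Equation (12) and $\mathrm{KL}(q\|\tilde q)\ge0$ complete the proof. The only properties of the weights used here are symmetry and nonnegativity. ∎

## Appendix B: Energy cost of smoothing

Extend distributions by zero outside $\mathcal S$, and let $E_a(p)=\langle\sqrt p\,|h_a|\sqrt p\,\rangle$. We compare $E_a(P_bp)$ with $E_a(p)$.

If $X_a$ and $X_b$ overlap, both values lie between the extreme eigenvalues of $h_a$. Hence $E_a(P_bp)\le E_a(p)+\omega_a$.

If they are disjoint, write $s=(x,y)$, where $x$ is the configuration on $X_a$. Then $P_b$ acts only on $y$ and preserves the marginal of $x$, so the diagonal part of $E_a$ is unchanged. For the off-diagonal part, the Cauchy–Schwarz inequality gives

$$
\sum_y\sqrt{(P_bp)(x,y)\,(P_bp)(x',y)}\ge\sum_{y,z}P_b(y,z)\sqrt{p(x,z)\,p(x',z)}=\sum_z\sqrt{p(x,z)\,p(x',z)} .
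$$

These sums enter $E_a$ with nonpositive coefficients, so $E_a(P_bp)\le E_a(p)$.

Summing over $a$ and using the convexity of $E$, we get

$$
E(Pp)\le\sum_b\frac{\gamma_b}\gamma E(P_bp)\le E(p)+\frac\Gamma\gamma .
$$

By iteration, $E(P^mp)\le E(p)+m\Gamma/\gamma$. The mean of $m$ in Eq. (2) is $\delta\gamma$, so one more use of convexity proves Lemma 2. ∎

## Appendix C: Convergence and bounded local energies

Put $G_k=RH_{f_k}$. Up to an additive constant, $\ln(p_{k+1}/p_k)=-2\tau(G_k-e_k)$. For every distribution $\nu$, the definition of relative entropy therefore gives

$$
2\tau\langle p_{k+1}-\nu,G_k-e_k\rangle=\mathrm{KL}(\nu\|p_k)-\mathrm{KL}(\nu\|p_{k+1})-\mathrm{KL}(p_{k+1}\|p_k). \tag{13}
$$

By the symmetry of $R$, Eq. (4) and Lemma 1,

$$
\langle p_{k+1},G_k\rangle=E(q_{k+1})-D(q_{k+1},f_k^*)-\beta_k\ge E(q_{k+1})-\frac{\mathrm{KL}(p_{k+1}\|p_k)}{4\delta}-\beta_k .
$$

Equation (4) also gives $\langle\nu,G_k\rangle\le E(R\nu)$, whatever the quality of $f_k$. Insert both bounds in Eq. (13). The resulting coefficient of $\mathrm{KL}(p_{k+1}\|p_k)$ is nonpositive for $\tau\le2\delta$, which leaves

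$$
E(q_{k+1})-E(R\nu)\le\frac{\mathrm{KL}(\nu\|p_k)-\mathrm{KL}(\nu\|p_{k+1})}{2\tau}+\langle p_{k+1}-\nu,e_k\rangle+\beta_k . \tag{14}
$$

Take $\nu=p_*$ and sum over $k$. The relative entropies telescope, and $\mathrm{KL}(p_*\|p_0)\le S$ because $p_0$ is uniform. Lemma 2 gives $E(Rp_*)\le E_0+\delta\Gamma$. This proves Theorem 2.

For exact fits, $e_k=0$ and $\beta_k=0$. Taking $\nu=p_k$ in Eq. (14) shows that $E(q_{k+1})\le E(q_k)$. The last energy is thus no larger than the average in Eq. (9), which proves Theorem 1. ∎

To derive Eq. (7), let $w(s)=\sum_{s'\neq s}w_{ss'}\le\gamma$. The inequality $(1+\delta L)q_k=p_k\ge0$ implies

$$
\sum_{s'\neq s}w_{ss'}\frac{q_k(s')}{q_k(s)}\le w(s)+\frac1\delta .
$$

Using $\sqrt x\le(1+x)/2$ in each term gives

$$
\sum_{s'\neq s}w_{ss'}\sqrt{\frac{q_k(s')}{q_k(s)}}\le w(s)+\frac1{2\delta},
$$

which is the required bound. ∎

## Appendix D: Errors of stochastic training

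Theorem 2 holds for every realization of Algorithm 2. It is therefore enough to bound $\mathbb E\alpha_k$ and $\mathbb E\beta_k$. We condition on all earlier epochs.

**The latent function.** The residual of candidate $j$ is

$$
e^{(j)}(s)=(RH_{\theta_j})(s)-\frac1M\sum_mH_{\theta_j}(\sigma_m(s)).
$$

Given $\theta_j$, each $e^{(j)}(s)$ is an average of $M$ independent centered variables with range at most $\Lambda$. In particular, $\mathbb E\langle p_*,e^{(j)}\rangle=0$. Hoeffding's lemma gives $\mathbb E\exp(t\,e^{(j)}(s))\le\exp(t^2\Lambda^2/8M)$. Summing over configurations and applying Jensen's inequality, we obtain

$$
\mathbb E\max_se^{(j)}(s)\le\inf_{t>0}\Big(\frac St+\frac{t\Lambda^2}{8M}\Big)=\Lambda\sqrt{\frac S{2M}} .
$$

The selected index is independent of the run, so this also bounds $\mathbb E\alpha_k$.

**The physical state.** Averaging $\beta_k$ over the selected index gives $a_k+\mathcal R/n$, where

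$$
\mathcal R=\max_{\theta\in\Theta}\sum_j\langle R\pi_j,H_\theta-H_{\theta_j}\rangle .
$$

We bound $\mathcal R$ by the standard argument for online gradient methods [20]. Let $\hat g_j=\nabla_\theta H_{\theta_j}(y_j)$. Projection onto $\Theta$ does not increase distances, so for every $\theta\in\Theta$,

$$
2\eta\,\hat g_j\cdot(\theta-\theta_j)\le|\theta-\theta_j|^2-|\theta-\theta_{j+1}|^2+\eta^2K^2 .
$$

Summation yields $\sum_j\hat g_j\cdot(\theta-\theta_j)\le BK\sqrt n$.

Let $g_j$ be the mean of $\hat g_j$ given everything drawn before $y_j$, including the maps of step $j$. It equals the gradient of $\langle R\pi_j,H_\theta\rangle$ at $\theta_j$, with $\pi_j$ held fixed. The vectors $\xi_j=g_j-\hat g_j$ are martingale differences with $\mathbb E|\xi_j|^2\le K^2$. By concavity in $\theta$,

$$
\mathcal R\le\max_{\theta\in\Theta}\sum_jg_j\cdot(\theta-\theta_j)\le BK\sqrt n+B\Big|\sum_j\xi_j\Big|+\sum_j\xi_j\cdot(\theta_1-\theta_j).
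$$

The last sum has mean zero, and $\mathbb E|\sum_j\xi_j|\le K\sqrt n$. Hence $\mathbb E\beta_k\le\mathbb Ea_k+2BK/\sqrt n$. Substituting both bounds in Eq. (9) proves Theorem 3. ∎

## Appendix E: Lower bound for linear targets

Write $\chi=\bigotimes_i\chi_i$ and $\hat n_i=1-|\chi_i\rangle\langle\chi_i|$. Each term of $H$ changes $\sum_i\hat n_i$ by at most $r$. Every normalized $\psi$ in the stated span therefore satisfies $\sum_i\langle\hat n_i\rangle_\psi\le rT$.

Let $x_b=\sum_{i\in X_b}\langle\hat n_i\rangle_\psi$. The reduced state of $\psi$ on $X_b$ has weight at least $1-x_b$ on the pure state $\bigotimes_{i\in X_b}\chi_i$. Their trace distance is then at most $\sqrt{x_b}$ [21], so the two expectations of $h_b$ differ by at most $\omega_b\sqrt{x_b}$. Finally,

$$
\sum_b\omega_b\sqrt{x_b}\le\Big(\sum_b\omega_b\Big)^{1/2}\Big(\sum_b\omega_bx_b\Big)^{1/2}\le\Big(rJT\sum_b\omega_b\Big)^{1/2},
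$$

which proves Proposition 1. ∎

For the Heisenberg model, $r=2$, $J=4J_1$ and $\sum_b\omega_b=2NJ_1$. The energy can thus fall by at most $4J_1\sqrt{NT}$.

To bound $E_0$, work in the unrotated basis and tile the lattice with dimers in the state $\cos\vartheta\,|{\uparrow\downarrow}\rangle-\sin\vartheta\,|{\downarrow\uparrow}\rangle$, with the first spin always on the same sublattice. With $x=\sin2\vartheta$, the energy per dimer is

$$
J_1\Big[-\frac14-\frac x2-\frac34(1-x^2)\Big].
$$

At $x=1/3$ this equals $-13J_1/12$, so $E_0\le-13NJ_1/24$.

## Appendix F: Hamiltonians with a sign problem

**Part (a).** Define the real symmetric matrix $A_{ss'}=\mathrm{Re}\,[e^{-i\varphi(s)}H_{ss'}e^{i\varphi(s')}]$. The energy of $e^{i\varphi}\sqrt q$ is $E_A(q)=\langle\sqrt q\,|A|\sqrt q\,\rangle$. The real part of the local energy of $e^{f+i\varphi}$ is $A_f(s)=\sum_{s'}A_{ss'}e^{f(s')-f(s)}$.

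The identity in Eq. (4) holds for $A$ with the signed weights $-A_{ss'}\le w_{ss'}$. Therefore

$$
E_A(q)-\langle q,A_f\rangle\le D(q,f).
$$

Put $G_k=RA_{f_k^*}$. Lemma 1, followed by Eq. (13) with $\nu=p_k$ and $e_k=0$, gives

$$
E_A(q_{k+1})\le\langle p_{k+1},G_k\rangle+\frac{\mathrm{KL}(p_{k+1}\|p_k)}{4\delta}\le\langle p_k,G_k\rangle=E_A(q_k).
$$

**Part (b).** Take $\varphi=\arg\chi$, and form $A^b$ from $h_b$ in the same way. Put $c^b_{ss'}=\max(A^b_{ss'},0)$ for $s\ne s'$, and let $t_{ss'}=|\chi(s')/\chi(s)|$. Following Ref. [18], define $H^\chi=\sum_bh_b^\chi$ by

$$
(h_b^\chi)_{ss'}=\min(A^b_{ss'},0)\quad(s\ne s'),\qquad
(h_b^\chi)_{ss}=A^b_{ss}+\sum_{s'\ne s}c^b_{ss'}\,t_{ss'} .
$$

For every real vector $x$,

$$
\langle x|h_b^\chi-A^b|x\rangle=\sum_{\{s,s'\}}c^b_{ss'}\Big(x(s)\,t_{ss'}^{1/2}-x(s')\,t_{ss'}^{-1/2}\Big)^2\ge0,
$$

with equality at $x=|\chi|$. Thus the energy of $e^{i\varphi}\sqrt q$ under $H$ is at most that of $\sqrt q$ under $H^\chi$. Moreover, $E_0(H^\chi)$ is at most the energy of $\chi$.

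Each $h_b^\chi$ is stoquastic. It acts only on $X_b$ and on the sites of those factors of $\chi$ that meet $X_b$. The ratios $t_{ss'}$ appearing in it are bounded, so its spectral width is $O(\omega_b)$. Hence $H^\chi$ has bounded $r$ and $J$, its constant $\Gamma$ is $O(N)$, and Theorem 1 gives the claim. If $H^\chi$ is diagonal, then $R=1$, and the proof in Appendix C applies with $\Gamma=0$ and any $\tau$. ∎
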